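\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}{\bf Construction}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{\bf A Kruskal--Katona theorem for cross-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of integers that occur as the sizes of two cross-intersecting families in $S_n$, for every $n\ge400$. Order the permutations colexicographically by the sets of points that they move. We prove the following.
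\begin{itemize}
\item Any two cross-intersecting families can be replaced by two cross-intersecting initial segments that are at least as large. This solves the vertex-isoperimetric problem for the derangement graph exactly, for sets of every size.
\item For each $t\ge2$, the smaller of two cross $t$-intersecting families can be taken to be an initial segment, once its size exceeds a constant depending only on $t$.
\item The same is true for all $n\ge400t$ when both families have at least $(n-t)!/3$ members. In this range of $n$ it fails for certain smaller sizes.
\end{itemize}
The extremal pairs in the product theorem of Ellis, Friedgut and Pilpel and in its stability versions, due to Ellis and to Wen and Lv, are the first two steps of the resulting staircase. As an application, we find the largest intersecting family of permutations of each possible diversity.
\end{abstract}

\section{Introduction}

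\subsection{Background}

Write $[n]=\{1,\dots,n\}$. The Erd\H os--Ko--Rado theorem \cite{EKR} gives the largest size of an intersecting family of $k$-subsets of $[n]$. Behind it stands a stronger result, the Kruskal--Katona theorem \cite{Kruskal,Katona}. In Hilton's formulation \cite{Hilton}, it says that two cross-intersecting uniform families remain cross-intersecting when they are replaced by lexicographic initial segments of the same sizes. It therefore lists \emph{every} pair of sizes that can occur. Many stability theorems for set systems are derived from it, among them Frankl's degree theorem \cite{Frankl87} and its refinement by Kupavskii and Zakharov \cite{KZ18}.

Two families $\F,\G\subseteq S_n$ are \emph{cross $t$-intersecting} if each member of $\F$ agrees with each member of $\G$ in at least $t$ points. A family is \emph{$t$-intersecting} if this holds with $\G=\F$. We omit $t$ when $t=1$. A \emph{$t$-coset} consists of all permutations taking prescribed values at $t$ prescribed points. The \emph{$t$-diversity} $\gamma_t(\F)$ is the least number of members of $\F$ lying outside a $t$-coset. We write $d_m$ for the number of derangements of $m$ points, so $d_0=1$ and $d_1=0$.

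Deza and Frankl \cite{DF} showed that an intersecting family in $S_n$ has at most $(n-1)!$ members. The case of equality was settled by Cameron and Ku \cite{CK} and by Larose and Malvenuto \cite{LM}. Ellis, Friedgut and Pilpel \cite{EFP} proved that $|\F||\G|\le(n-t)!^2$ for cross $t$-intersecting families when $n$ is large in terms of $t$, and Ellis \cite{Ellis11,Ellis12} found the second best configurations. Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS} extended the product bound to $t$ linear in $n$. For a single family, the spread approximation method of Kupavskii and Zakharov \cite{KZ24} led, through \cite{Kup}, to the complete intersection theorem of Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} for large $n$. The work closest to ours is that of Wen and Lv.

\begin{theorem}[\cite{WL}]\label{WL}
Let $t\ge1$ and $n\ge400t$, and let $\F,\G\subseteq S_n$ be cross $t$-intersecting.
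\begin{itemize}
\item[\rm(i)] $|\F||\G|\le(n-t)!^2$.
\item[\rm(ii)] If no $t$-coset contains $\F\cup\G$, then $|\F||\G|\le((n-t)!-d_{n-t}-d_{n-t-1})((n-t)!+t)$.
\item[\rm(iii)] If $t\ge2$ or $\F=\G$, then $\min\{\gamma_t(\F),\gamma_t(\G)\}\le t((n-t-1)!-(n-t-2)!)$.
\end{itemize}
\end{theorem}

The case $t=1$ of (iii) had been obtained for $n\ge500$ by Wang and Xiao \cite{WX}.

The product bounds in (i) and (ii) each locate one corner of the set of possible pairs $(|\F|,|\G|)$. In this paper we ask for the whole set, that is, for a Kruskal--Katona theorem for permutations. There are two obstacles. The natural compression, the fixing operation of \cite{CK}, does not preserve intersection. Approximation methods discard a small part of each family, whereas the answer can change when a single permutation is added.

\subsection{Main results}

\begin{construction}
The \emph{code} of $\sigma\in S_n$ is $c(\sigma)=\sum_{i:\,\sigma(i)\ne i}2^{i-1}$. For $0\le x\le2^n$, put
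\[
\LL(x)=\{\sigma\in S_n:c(\sigma)<x\}.
\]
Let $\|y\|$ be the number of ones in the binary expansion of $y$, and define
\[
w_j(x)=\sum_{0\le y<x}d_{j+\|y\|},\qquad w(x)=w_0(x).
\]
Then $|\LL(x)|=w(x)$. Two permutations with no common fixed point have codes adding up to at least $2^n-1$. Hence $\LL(x)$ and $\LL(2^n-x)$ are cross-intersecting.
\end{construction}

Our main result says that these pairs cannot be improved.

\begin{theorem}\label{main}
Let $n\ge400$. There are cross-intersecting families $\F,\G\subseteq S_n$ with $|\F|=f$ and $|\G|=g$ if and only if
\[
f\le w(x)\quad\text{and}\quad g\le w(2^n-x)\qquad\text{for some integer }0\le x\le2^n .
\]
\end{theorem}

In the \emph{derangement graph} on $S_n$, two permutations are adjacent when they agree nowhere. Theorem \ref{main} says that the smallest neighbourhood of a set of $f$ vertices has size $n!-w(2^n-x)$, where $x$ is least with $w(x)\ge f$. For example, if $a\le n-2$ and $|\F|\ge(n-a)!$, then $|\G|$ is at most the number of permutations with a fixed point in $[a]$.

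Some lower bound on $n$ is needed. The even and the odd permutations of $S_3$ give $(f,g)=(3,3)$. The Klein group and the $3$-cycles of $S_4$ give $(f,g)=(4,8)$. Both pairs violate the conclusion.

By Theorem \ref{WL}(iii), an intersecting family has $1$-diversity at most $(n-2)!-(n-3)!$. We obtain the largest size for each of these values, which is an analogue for permutations of the results of \cite{Frankl87,KZ18}.

\begin{corollary}\label{div}
Let $n\ge400$ and $0\le\gamma\le(n-2)!-(n-3)!$, and let $y$ be least with $w_1(y)\ge\gamma$. The largest size of an intersecting family $\F\subseteq S_n$ with $\gamma_1(\F)=\gamma$ is $\gamma+w(2^{n-1}-y)$.
\end{corollary}

For $\gamma=1$ this is $(n-1)!-d_{n-1}-d_{n-2}+1$, the Hilton--Milner bound of Ellis \cite{Ellis12}.

We turn to general $t$. Let $T(b)$ denote the number of permutations in $S_n$ that fix at least $t$ of $b$ prescribed points.

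\begin{construction}
Let $2^s\le x\le2^{s+1}$, where $b:=n-s-1\ge t$. Every member of $\LL(x)$ fixes the last $b$ points. Take all $\tau\in S_n$ that fix at least $t$ of these points. Add those $\tau$ that fix exactly $t-1$ of them and satisfy $\sum_{i\le s+1:\,\tau(i)\ne i}2^{i-1}<2^{s+1}-x$. The resulting family is cross $t$-intersecting with $\LL(x)$, and its size is
\begin{equation}\label{Nt}
N_t(x)=T(b)+\binom b{t-1}\,w_{b-t+1}(2^{s+1}-x).
\end{equation}
At $x=2^s$ this equals $T(b+1)$. So $N_t$ is well defined and non-increasing on $1\le x\le2^{n-t}$.
\end{construction}

\begin{theorem}\label{fixedt}
For every $t\ge2$ there is a constant $C=C(t)$ with the following property. If $\F,\G\subseteq S_n$ are cross $t$-intersecting and $C\le|\F|\le|\G|$, then
\begin{equation}\label{dom}
|\F|\le w(x)\quad\text{and}\quad|\G|\le N_t(x)\qquad\text{for some integer }1\le x\le2^{n-t}.
\end{equation}
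\end{theorem}

\begin{theorem}\label{linear}
Let $t\ge2$ and $n\ge400t$. If $\F,\G\subseteq S_n$ are cross $t$-intersecting and $(n-t)!/3\le|\F|\le|\G|$, then \eqref{dom} holds.
\end{theorem}

The values $x=2^{n-t}$ and $x=2^{n-t}-2$ give the pairs attaining the bounds (i) and (ii) of Theorem \ref{WL}. The size condition in Theorem \ref{linear} cannot be removed.

\begin{proposition}\label{fail}
There is an absolute constant $c>0$ such that, for large $t$ and $2t+2\le n\le ct\log t/\log\log t$, the conclusion \eqref{dom} fails for some cross $t$-intersecting pair with $|\G|\ge|\F|=(n-t-1)!+t+1$.
\end{proposition}

Three cases remain undecided here: Theorem \ref{main} for $5\le n<400$, Theorem \ref{fixedt} for $|\F|<C(t)$, and the exact answer for $|\F|<(n-t)!/3$ when $n$ is not large in terms of $t$.

\subsection{Our approach}

The proof of Theorem \ref{main} is elementary and uses no earlier result on permutations. The argument has three parts.

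\begin{itemize}
\item \emph{An induction that keeps track of moved points.} We prove a statement about two families that fix and move prescribed points in opposite ways (Theorem \ref{rel}). It is inherited when the families are split according to whether $\sigma(v)=v'$. The two halves can be recombined without loss if this assignment is popular enough in one of the families. This step is modelled on the inductive proofs of the Kruskal--Katona theorem \cite{Daykin,Frankl84}.

\item \emph{Pairs with no popular assignment.} For sets, shifting provides a suitable element on which to split. Here we show instead that, if the induction fails everywhere, the larger family is almost perfectly equidistributed. Then almost all pairs agree in exactly one point, as in the examples in $S_3$ and $S_4$. For $n\ge400$ we rule this out by a count and by a branching argument in the style of Erd\H os and Lov\'asz \cite{EL}.

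\item \emph{Reduction to $t=1$.} For $t\ge2$ we use a single spread piece, in the sense of \cite{KZ24}, to show that any pair violating \eqref{dom} has a very specific shape. For pairs of that shape Theorem \ref{rel} gives the exact bound.
\end{itemize}

\subsection{Organization}

Section \ref{s2} contains the notation and the counting lemmas. Theorem \ref{main} and Corollary \ref{div} are proved in Section \ref{s3}. The results for $t\ge2$ are proved in Section \ref{s4}.

\section{Preliminaries and counting lemmas}\label{s2}

We identify $\sigma\in S_n$ with the set of its \emph{edges} $(i,\sigma(i))\in[n]^2$, and we call the two coordinates of an edge its row and its column. A \emph{partial permutation} is a subset of a permutation. We write $\F[X]=\{\sigma\in\F:X\subseteq\sigma\}$. For an edge $e$, put $\F_e=\F[\{e\}]$ and $\F_{\bar e}=\F\setminus\F_e$.

Let $W_j(u)=w_j(2^u)$. This is the number of permutations of $j+u$ points that move $j$ prescribed points. In particular, $W_j(u)\ge d_{j+u}\ge(j+u)!/3$ when $j+u\ge2$. From the definition,
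\begin{align}
w_j(2^u+y)&=W_j(u)+w_{j+1}(y)&&(0\le y\le2^u),\label{top}\\
w_j(2^k-2^u)&=W_j(k)-W_{j+k-u}(u)&&(0\le u\le k).\label{or}
\end{align}
The number in \eqref{or} counts the permutations of $j+k$ points that move $j$ prescribed points and fix at least one of $k-u$ other prescribed points.

The first lemma is a form of a classical inequality on binary digits, see Graham \cite{Graham} and Ahlswede and Katona \cite{AKa}. We give a proof because $d_m$ is not monotone at $m=0$.

\begin{lemma}\label{merge}
If $x\ge y\ge0$, then $w_j(x)+w_{j+1}(y)\le w_j(x+y)$.
\end{lemma}

\begin{proof}
We use induction on $x+y$, for all $j$ at once. Equality holds if $y=0$ or $x=y=1$. Separating even and odd integers gives $w_j(x)=w_j(\lceil x/2\rceil)+w_{j+1}(\lfloor x/2\rfloor)$. So in the remaining cases induction yields
\[
w_j(x)+w_{j+1}(y)\le w_j(\lceil x/2\rceil+\lceil y/2\rceil)+w_{j+1}(\lfloor x/2\rfloor+\lfloor y/2\rfloor).
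\]
The right side equals $w_j(x+y)$ unless $x$ and $y$ are both odd. In that case, with $z=(x+y)/2$, it equals $w_j(x+y)+d_{j+\|z\|}-d_{j+1+\|z-1\|}$. Now use $1\le\|z\|\le\|z-1\|+1$ and $d_1\le d_2\le\cdots$.
\end{proof}

\begin{lemma}\label{ratio}
The following hold.
\begin{itemize}
\item[\rm(i)] $W_{j+1}(u)\ge(j+u)W_j(u)$, and $W_j(u)\ge(j+u)W_j(u-1)$ for $u\ge1$.
\item[\rm(ii)] If $x\ge2^u$, then $w_{j+1}(x)\ge(j+u-2)w_j(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a permutation counted by $W_j(u)$ and insert a new point into its cycle notation after any of the $j+u$ old points. This gives the first inequality. The second follows from the first and \eqref{top}.

(ii) We may assume $x<2^{u+1}$. Write $x=\sum_{r\ge0}2^{u_r}$ with $u=u_0>u_1>\cdots$, and put $v_r=r+u_r\le u$. By \eqref{top}, $w_j(x)=\sum_rW_{j+r}(u_r)$. Hence (i) gives
\[
w_{j+1}(x)\ge(j+u)w_j(x)-\sum_r(u-v_r)W_{j+r}(u_r).
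\]
Fix $v<u$. An index $r$ with $v_r=v$ satisfies $1\le r\le v$, and
\[
W_{j+r}(v-r)\le W_j(v)\le W_j(u)\,v!/u!
\]
by (i). So the sum that is subtracted is at most
\[
\frac{W_j(u)}{u!}\sum_{v=1}^{u-1}(u-v)\,v\cdot v!=\frac{W_j(u)}{u!}\sum_{v=2}^u(v!-1)\le2W_j(u)\le2w_j(x).\qedhere
\]
\end{proof}

We shall also use three standard consequences of inclusion--exclusion.

\begin{lemma}\label{prob}
Let $\tau\in S_N$ be uniformly random.
\begin{itemize}
\item[\rm(i)] A partial permutation of size $\xi N$ is met by $\tau$ with probability at least $\xi-\xi^2/2$.
\item[\rm(ii)] For $N\ge10$, a given partial permutation is met by $\tau$ with probability at most $0.64$, and is met at least twice with probability at most $0.27$.
\item[\rm(iii)] If $Z$ is a union of two partial permutations, then $\tau$ avoids $Z$ with probability $e^{-|Z|/N}+o(1)$ as $N\to\infty$, uniformly in $Z$. This exceeds $1/8$ for large $N$.
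\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the second Bonferroni inequality. In (ii) we may extend the partial permutation to a permutation. The probabilities are then $1-d_N/N!$ and $1-(d_N+Nd_{N-1})/N!$. For (iii), the expected number of $r$-subsets of $\tau\cap Z$ is $(|Z|/N)^r/r!+o(1)$ for each fixed $r$. The Bonferroni inequalities give the claim.
\end{proof}

\section{Cross-intersecting families}\label{s3}

Theorem \ref{main} is the case $I=J=\emptyset$ of the next statement.

\begin{theorem}\label{rel}
Let $n\ge400$ and let $[n]=I\cup J\cup K$ be a partition with parts of sizes $i$, $j$ and $k$, possibly zero. Let $\F,\G\subseteq S_n$ be cross-intersecting. Suppose that every member of $\F$ fixes each point of $I$ and moves each point of $J$, and that every member of $\G$ fixes each point of $J$ and moves each point of $I$. Then
\begin{equation}\label{adm}
|\F|\le w_j(x)\quad\text{and}\quad|\G|\le w_i(2^k-x)\qquad\text{for some integer }0\le x\le2^k .
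\end{equation}
\end{theorem}

Under these hypotheses $|\F|\le W_j(k)$ and $|\G|\le W_i(k)$. Moreover, every common edge of a member of $\F$ and a member of $\G$ lies in $K^2$.

We argue by induction on $k$, with $n$ fixed. If one family is empty, then \eqref{adm} holds with $x=0$ or $x=2^k$. This covers $k=0$. From now on, suppose that $k\ge1$ and that \eqref{adm} fails.

\subsection{Splitting along an edge}

Taking $x=2^{k-1}$ and using the symmetry between the two families, we may assume
\begin{equation}\label{large}
|\G|>W_i(k-1).
\end{equation}
Let $u$ be least with $|\F|\le W_j(u)$, and put
\[
m=i+k,\qquad\ell=k-u,\qquad s=j+u-3 .
\]
Taking $x=2^u$ shows that
\begin{equation}\label{large2}
|\G|>w_i(2^k-2^u).
\end{equation}

\begin{claim}\label{c1}
Let $e\in K^2$, and let $z$ be least with $|\F_e|\le w_j(z)$. Then $|\F_{\bar e}|>w_{j+1}(z)$. The same holds with $\G$ and $i$ in place of $\F$ and $j$.
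\end{claim}

\begin{proof}
Permuting the columns in $K$ preserves all hypotheses, so we may assume $e=(v,v)$. The pair $(\F_e,\G_{\bar e})$ satisfies the hypotheses with $v$ transferred from $K$ to $I$. The pair $(\F_{\bar e},\G_e)$ satisfies them with $v$ transferred from $K$ to $J$. By induction there are $x,y\in[0,2^{k-1}]$ with
\begin{align*}
|\F_e|&\le w_j(x),&|\G_{\bar e}|&\le w_{i+1}(2^{k-1}-x),\\
|\F_{\bar e}|&\le w_{j+1}(y),&|\G_e|&\le w_i(2^{k-1}-y).
\end{align*}
Note that $z\le x$. If $|\F_{\bar e}|\le w_{j+1}(z)$, then all four inequalities survive when $y$ is replaced by $\min\{y,z\}$. So we may assume $y\le x$. Lemma \ref{merge} now gives $|\F|\le w_j(x+y)$ and $|\G|\le w_i(2^k-x-y)$, a contradiction. The argument for $\G$ is symmetric.
\end{proof}

\begin{claim}\label{c2}
For every $e\in K^2$ we have $|\F|>s|\F_e|$ and $|\G|>(m-3)|\G_e|$.
\end{claim}

\begin{proof}
We may assume $\F_e\ne\emptyset$ and $s>0$. Let $z\ge1$ be as in Claim \ref{c1}. Whenever $z\ge2^h$, that claim and Lemma \ref{ratio}(ii) give
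\[
|\F|>(j+h-1)|\F_e|.
\]
If $u\le2$, take $h=0$. If $u\ge3$ and $|\F_e|>W_j(u-2)$, take $h=u-2$. In the remaining case, Lemma \ref{ratio}(i) gives
\[
|\F|>W_j(u-1)\ge(j+u-1)W_j(u-2)\ge s|\F_e|.
\]
The same proof applies to $\G$, for which \eqref{large} shows that $k$ plays the role of $u$.
\end{proof}

\subsection{Pairs with no popular edge}

Let $\sigma\in\F$. Every member of $\G$ contains an edge of $\sigma\cap K^2$, so Claim \ref{c2} gives
\begin{equation}\label{full}
|\sigma\cap K^2|\ge m-2\ge k-2 .
\end{equation}
In particular $i\le2$. In the same way, a member of $\G$ has more than $s$ edges in $K^2$, so $s<k$ and $j\le k+2$. Therefore $n\le2k+4$, and $m\ge k\ge198$.

We regard the members of $\G$ as permutations of the $m$ points of $I\cup K$, and put $\mu=|\G|/m!$. A random permutation of these points fixes a point of $I$ with probability at most $2/m$. So \eqref{large2}, \eqref{or} and Lemma \ref{prob}(i) give $\mu>\xi-\xi^2/2-2/m$, where $\xi=\ell/m$. Together with \eqref{large}, this yields
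\begin{equation}\label{mu}
\mu>0.4\ \text{ if }\ell\ge0.6k,\qquad\mu>0.16\ \text{ if }\ell\ge0.2k,\qquad\mu>\frac1{2n}\ \text{ always}.
\end{equation}

\noindent{\bf Case 1.} $\ell\ge0.6k$.

Fix $\sigma\in\F$, and let $N$ be the number of members of $\G$ having exactly one edge in $\sigma$. By Claim \ref{c2},
\[
2|\G|-N\le\sum_{e\in\sigma\cap K^2}|\G_e|\le\frac m{m-3}|\G|,
\]
so $N\ge0.98|\G|$. On the other hand, \eqref{full} shows that a permutation counted by $N$ contains one edge of $\sigma\cap K^2$ and avoids at least $m-3$ others. Hence
\[
N\le m\,W_{m-3}(2)=m(d_{m-1}+2d_{m-2}+d_{m-3})\le0.372\,m!.
\]
Thus $\mu<0.38$, contrary to \eqref{mu}.

\medskip
\noindent{\bf Case 2.} $\ell<0.6k$.

Since $j+k\ge n-2$ and $n\ge400$, we have
\begin{equation}\label{sbig}
s\ge0.39n,\qquad\text{and}\qquad s\ge0.78n\ \text{ if }\ell<0.2k .
\end{equation}

Let $Y\subseteq K^2$ be a partial permutation of size $h<s/2$. Let $R$ be the $h\times h$ square formed by the rows and columns of $Y$. By Claim \ref{c2}, the average of $|\sigma\cap R|+h|\sigma\cap Y|$ over $\sigma\in\F$ is at most $2h^2/s$, which is less than $h$ when $h\ge1$. So there is $\sigma\in\F$ with
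\[
\sigma\cap Y=\emptyset\qquad\text{and}\qquad|\sigma\cap R|\le2h^2/s .
\]
Each member of $\G[Y]$ contains an edge of $\sigma\cap K^2$, and this edge uses no row or column of $Y$.

We count such edges. By \eqref{full}, adding at most two edges extends $\sigma\cap K^2$ to a permutation $\hat\sigma$ of $K$. Exactly $k-2h+|\hat\sigma\cap R|$ edges of $\hat\sigma$ use no row or column of $Y$. Put $\varphi(h)=h-2h^2/s-2$. The number of possible edges is then at most
\[
m-h-\max\{\varphi(h),0\}\le(m-h)e^{-\varphi(h)/m}.
\]

Start from $Y=\emptyset$ and branch in this way $\lceil s/2\rceil$ times. A partial permutation of size $h$ lies in at most $(m-h)!$ members of $\G$, so
\[
\ln\frac1\mu\ge\frac1m\sum_{0\le h<s/2}\varphi(h)\ge\frac1n\Big(\frac{s^2}{24}-\frac{9s}8-1\Big).
\]
In the last step we used that $h-2h^2/s$ is unimodal on $[0,s/2]$, with integral $s^2/24$ and maximum $s/8$.

If $\ell\ge0.2k$, then \eqref{sbig} gives $\ln(1/\mu)>2$, so $\mu<0.14$. If $\ell<0.2k$, it gives $\ln(1/\mu)>0.023n>\ln(2n)$. Both conclusions contradict \eqref{mu}. This proves Theorem \ref{rel}, and with it Theorem \ref{main}.\hfill$\square$

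\subsection{Families of given diversity}

\noindent{\bf Proof of Corollary \ref{div}.} Let $\F$ be intersecting with $\gamma_1(\F)=\gamma$. After permuting rows and columns, we may assume that $e=(n,n)$ satisfies $|\F_{\bar e}|=\gamma$. Apply Theorem \ref{rel} to $(\F_e,\F_{\bar e})$ with $I=\{n\}$ and $J=\emptyset$. It gives $|\F_e|\le w(2^{n-1}-y)$, as required.

Conversely, $y\le2^{n-3}$ because $W_1(n-3)=(n-2)!-(n-3)!$. Take $\LL(2^{n-1}-y)$ and add $\gamma$ permutations whose codes lie in $[2^{n-1},2^{n-1}+y)$. The added permutations all fix $n-1$, and each of them shares a fixed point with every member of $\LL(2^{n-1}-y)$. So the family is intersecting. An edge other than $(n,n)$ lies in at most
\[
(n-2)!+\gamma\le w(2^{n-1}-2^{n-3})\le w(2^{n-1}-y)
\]
of its members. Hence its diversity is exactly $\gamma$.\hfill$\square$

\section{Cross $t$-intersecting families}\label{s4}

\subsection{Kernels}

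A non-empty multiset of sets is \emph{$r$-spread} if every set $Z$ is contained in at most a proportion $r^{-|Z|}$ of its members. We use the following consequence of the spread lemma. It is obtained by splitting the ground set into two random halves, as in \cite{KZ24,WL}.

\begin{theorem}[\cite{ALWZ,FKNP}]\label{spread}
There is an absolute constant $C_0$ such that the following holds. If $\mathcal A$ and $\mathcal B$ are $r$-spread multisets of sets of size at most $m$, and $r\ge C_0\log(2m)$, then some member of $\mathcal A$ is disjoint from some member of $\mathcal B$.
\end{theorem}

\begin{lemma}\label{kernel}
Fix $t\ge1$ and $\eps,\delta\in(0,1)$, and let $m$ be sufficiently large. Let $K\subseteq[n]$ have size $m$, and let $I$ be a partial permutation. Suppose that $\E\subseteq S_n[I]$ and $|\E|\ge\delta\,u!$, where $u=n-|I|-\lambda$ and $u,\lambda\ge0$ are integers. Then there is a partial permutation $X\supseteq I$, which we call a \emph{kernel} of $\E$, such that
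\begin{itemize}
\item[\rm(i)] $|X\setminus I|\le\lambda+\eps(\lambda+1)$ if $u\ge m^{1/4}$, and $|X\setminus I|\le\lambda+u$ otherwise;
\item[\rm(ii)] for all but at most $m^{-t-1}m!$ permutations $\pi$ of $K$, some $\rho\in\E$ satisfies $\pi\cap\rho\subseteq X$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u<m^{1/4}$, let $X$ be any member of $\E$. Otherwise put $r=u^{\eps/10}$ and choose $X\supseteq I$ to maximize $r^{|X|}|\E[X]|$. Then the sets $\rho\setminus X$ with $\rho\in\E[X]$ form an $r$-spread family.

Suppose that $|X\setminus I|=\lambda+v$ with $v>0$. Then $\delta u!\le r^{\lambda+v}(u-v)!$. Since $u!/(u-v)!\ge(u/e)^v$, we obtain $u^{v/2}\le r^{\lambda+1}$ for large $m$. This gives (i).

Let $\mathcal Z$ be the set of exceptions in (ii), and suppose that $|\mathcal Z|>m^{-t-1}m!$. Choose $Y$ to maximize $m^{|Y|/2}|\mathcal Z[Y]|$. Then $m^{-t-1}\le(e/\sqrt m)^{|Y|}$, so $|Y|\le3(t+1)$. Also, the sets $\pi\setminus Y$ with $\pi\in\mathcal Z[Y]$ form a $\sqrt m$-spread family.

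At least half of the sets $\rho\setminus X$ avoid $Y$. The intersections of these sets with $K^2$ form an $(r/2)$-spread multiset of sets of size at most $m$. Theorem \ref{spread} now gives $\pi\in\mathcal Z[Y]$ and $\rho\in\E[X]$ with $\pi\cap\rho\subseteq X$. This contradicts the definition of $\mathcal Z$.
\end{proof}

\subsection{Proof of Theorem \ref{fixedt}}

Fix $t\ge2$ and put $\eps=1/(100t)$. Let $f=|\F|$, and define $s$ by $s!<f\le(s+1)!$. By taking $C$ large we make $s$, and hence $n$, as large as we wish. All asymptotic notation refers to $s\to\infty$ with $t$ fixed.

If $|\G|\le(n-t)!$, then \eqref{dom} holds with $x=2^{n-t}$. Otherwise $f<(n-t)!$ by Theorem \ref{WL}(i), so $b:=n-s-1\ge t$. Let $x$ be least with $w(x)\ge f$. Then $2^s<x\le2^{s+1}$. Suppose for a contradiction that
\begin{equation}\label{contra}
|\G|>N_t(x)\ge T(b).
\end{equation}
For $t-1\le c<n$ we have $T(c+1)-T(c)=\binom c{t-1}W_{c-t+1}(n-c-1)$, and so
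\begin{equation}\label{step}
\tfrac13\binom c{t-1}(n-t)!\le T(c+1)-T(c)\le\binom c{t-1}(n-t)!.
\end{equation}

Let $I$ be the set of edges common to all members of $\F$, and put $i=|I|$. Since $f>s!$, we have $i\le b$.

\begin{lemma}\label{common}
We have $i=b$.
\end{lemma}

\begin{proof}
Suppose that $\ell:=b+1-i\ge2$. Note that $n-i=s+\ell$.

\medskip
\noindent\emph{Step 1: $n-i>n^{1/3}$.} Suppose not, and fix $\sigma_0\in\F$. If $\tau\in\G$ has $h<t$ edges in $I$, then it contains a set of $t-h$ edges of $\sigma_0\setminus I$. For each such set, fix a member of $\F$ that does not contain it. Then $\tau$ contains a further edge of that member outside $I$. Hence
\[
|\G|\le T(i)+\sum_{h<t}n^h(n-i)^{t-h+1}(n-t-1)!=T(i)+o\big(n^{t-1}(n-t)!\big).
\]
Since $b>i\ge n-n^{1/3}$, this contradicts \eqref{contra} and \eqref{step}.

\medskip
\noindent\emph{Step 2: $\F$ has a kernel of size $b+1$.} Apply Lemma \ref{kernel} to $\F$ with $K=[n]$, $u=s$ and $\lambda=\ell$. Let $X\supseteq I$ be the kernel, and put $c=|X|$. If $s<n^{1/4}$, then $s\le\eps\ell$ by Step 1. So in either case
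\[
c\le b+1+\eps(\ell+1).
\]
All but $o((n-t)!)$ members of $\G$ have at least $t$ edges in $X$. By \eqref{contra} and \eqref{step}, it follows that $c\ge b$.

Let $B$ be a $t$-subset of $X$ with $B\not\subseteq I$, and choose $\sigma\in\F$ with $B\not\subseteq\sigma$. A permutation that contains $B$ and avoids $(X\cup\sigma)\setminus B$ does not belong to $\G$. By Lemma \ref{prob}(iii),
\begin{equation}\label{eighth}
\text{at least $(n-t)!/8$ permutations $\tau$ with $\tau\cap X=B$ lie outside $\G$.}
\end{equation}
There are at least $\frac{c-i}t\binom{c-1}{t-1}$ such sets $B$. Using \eqref{step}, we obtain
\[
0<|\G|-T(b)\le\Big(c-b-\frac{c-i}{8t}+o(1)\Big)\binom{c-1}{t-1}(n-t)!.
\]
As $c-i\ge\ell-1\ge1$, this forces $c>b$. It also gives $\ell-1\le8t(1+\eps(\ell+1))+1$, whence $\ell\le10t$. Thus $\eps(\ell+1)<1$, so $c=b+1$ and $|X\setminus I|=\ell$.

\medskip
\noindent\emph{Step 3: comparison with the initial segment.} Put $y=f-s!$, and let $u$ be least with $W_1(u)\ge y$. Then $1\le u\le s$ and $y\ge(u-1)!$. By \eqref{top}, $x\le2^s+2^u$. So \eqref{Nt}, \eqref{or} and Lemma \ref{prob}(iii) give
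\begin{equation}\label{lexcost}
\begin{aligned}
N_t(x)&\ge T(b+1)-\binom b{t-1}W_{n-t-u}(u)\\
&=T(b+1)-\binom b{t-1}(n-t)!\,\big(e^{-1+u/n}+o(1)\big).
\end{aligned}
\end{equation}

At least $y$ members of $\F$ do not contain $X$. Hence $|\F_{\bar e}|\ge(u-1)!/(10t)$ for some $e\in X\setminus I$. By Lemma \ref{kernel}, the family $\F_{\bar e}$ has a kernel $X'\supseteq I$ with $|X'|\le n-u+\eps n+o(n)$. Note that $|X\cup X'|\le|X'|+10t$.

Let $B$ be one of the $\binom b{t-1}$ subsets of $X$ of size $t$ that contain $e$. By Lemma \ref{prob}(iii), at least $(e^{-1+u/n}-\eps-o(1))(n-t)!$ permutations $\tau$ contain $B$ and avoid $(X\cup X')\setminus B$. Apart from the exceptions in Lemma \ref{kernel}(ii), each of them meets some member of $\F_{\bar e}$ only inside $B\setminus\{e\}$. So it does not belong to $\G$.

Finally, take $e'\in X\setminus I$ different from $e$. There are $\binom{b-1}{t-1}\ge\frac1t\binom b{t-1}$ subsets $B$ of $X$ of size $t$ that contain $e'$ but not $e$, and \eqref{eighth} applies to each. Altogether,
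\[
|\G|\le T(b+1)-\binom b{t-1}(n-t)!\,\Big(e^{-1+u/n}-\eps+\frac1{8t}-o(1)\Big).
\]
By \eqref{lexcost}, this is less than $N_t(x)$, contrary to \eqref{contra}.
\end{proof}

Put $m=s+1$, $K=[m]$ and $\theta=b-t+1\ge1$. After permuting rows and columns, $I$ consists of the edges $(v,v)$ with $v>m$. We regard $\F$ as a family of permutations of $K$. For $B\subseteq I$, let $\G_B=\{\tau\in\G:\tau\cap I=B\}$.

\begin{lemma}\label{twocover}
Every member of $\G$ has at least $t-1$ edges in $I$.
\end{lemma}

\begin{proof}
Suppose that $\tau_0\in\G$ has at most $t-2$ edges in $I$. Then every member of $\F$ meets $\tau_0\cap K^2$ at least twice, so $f\le0.27\,m!$.

Let $\HH=\G_B$ be largest subject to $|B|=t-1$, and let $\HH'=\G_{B'}$ be largest subject to $|B'|\le t-2$. Put
\[
y=|\HH|+2^t|\HH'|.
\]
Since $\binom bh\le\binom b{t-1}\binom{t-1}h$ for $h<t$, we have $|\G|\le T(b)+\binom b{t-1}y$. So \eqref{contra} gives $y>w_\theta(2^m-x)$. By the minimality of $x$,
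\begin{equation}\label{dual}
f>w(2^m-z)\qquad\text{whenever }0\le z\le2^m\text{ and }w_\theta(z)\ge y .
\end{equation}

Let $\lambda\in[0,m]$ be largest with $y\le W_\theta(m-\lambda)$, and put $\lambda=0$ if there is no such integer. Put $\bar\lambda=\max\{\lambda,1\}$ and $\xi=\bar\lambda/m$. Write $V(h)=w(2^m-2^{m-h})$ for the number of permutations of $K$ meeting a given partial permutation of size $h$. By \eqref{dual} and $f>(m-1)!$,
\begin{equation}\label{flow}
f>V(\bar\lambda)\ge(\xi-\xi^2/2)\,m!.
\end{equation}
As $f\le0.27\,m!$, we get $\xi\le1/3$. The choice of $\lambda$ now gives
\[
y>W_\theta(m-\lambda-1)\ge(n-t-\lambda)!/3,\qquad\text{where }n-t-\lambda\ge m/2 .
\]

\noindent\emph{Step 1: $|\HH|\ge y/2$.} Otherwise $|\HH'|\ge2^{-t-1}y$. Apply Lemma \ref{kernel} to $\HH'\subseteq S_n[B']$ with $u=n-t-\lambda$. The kernel has $\nu\le1.01\bar\lambda+O(1)$ edges in $K^2$. All but $m^{-3}m!$ members of $\F$ contain two of these edges. Using $1/m\le\xi\le1/3$, we get
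\[
\frac f{m!}\le\frac{\nu^2}{2m(m-1)}+m^{-3}\le(0.18+o(1))\,\xi .
\]
This contradicts \eqref{flow}.

\medskip
\noindent\emph{Step 2: $\lambda=1$.} Apply Lemma \ref{kernel} to $\HH\subseteq S_n[B]$ with $u=n-t-\lambda$. The kernel $X$ satisfies
\[
|X\setminus B|\le\lambda+1+\eps(\lambda+2).
\]
Put $X_0=X\cap K^2$ and $\nu=|X_0|$. All but $o((m-1)!)$ members of $\F$ meet $X_0$, so $\nu\ge1$.

For $e\in X_0$, a permutation of $K$ that contains $e$ and avoids $(X_0\cup\tau_0)\setminus\{e\}$ meets $\tau_0$ at most once. It is therefore not in $\F$. By Lemma \ref{prob}(iii) and \eqref{flow},
\[
V(\bar\lambda)<f\le V(\nu)-\nu\big(e^{-1-\nu/m}-o(1)\big)(m-1)!.
\]
In particular $\nu>\bar\lambda$. On the other hand,
\[
V(\nu)-V(\bar\lambda)\le(\nu-\bar\lambda)W_{\bar\lambda}(m-1-\bar\lambda)=(\nu-\bar\lambda)\big(e^{-\bar\lambda/m}+o(1)\big)(m-1)!.
\]
Since $(\nu-\bar\lambda)/m\le\eps+o(1)$ and $\eps\le1/200$, we conclude that $\nu-\bar\lambda\ge0.36\nu$. Hence
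\[
\lambda\le0.64\big(\lambda+1+\eps(\lambda+2)\big),
\]
which gives $\lambda\le1$. Now $1\le\bar\lambda<\nu\le\lambda+1$. So $\lambda=1$ and $X=B\cup\{e_1,e_2\}$ with $e_1,e_2\in K^2$.

\medskip
\noindent\emph{Step 3: comparison with the initial segment.} Put $y'=y-W_\theta(m-2)$. Since $\lambda=1$, we have $0<y'\le W_{\theta+1}(m-2)$. Let $u\in[0,m-2]$ be least with $W_{\theta+1}(u)\ge y'$. Apply \eqref{dual} with $z=2^{m-2}+2^u$. By \eqref{top}, \eqref{or} and Lemma \ref{prob}(iii),
\begin{equation}\label{last}
f>(m-1)!+W_1(m-2)-W_{m-1-u}(u)=\big(2-e^{-1+u/m}-o(1)\big)(m-1)!.
\end{equation}

As $|\HH[X]|\le W_\theta(m-2)$, one of the families $\HH_{\bar e_1}$, $\HH_{\bar e_2}$ and $\HH'$ has at least $y'/(2^t+2)$ members. Call it $\E$. After exchanging $e_1$ and $e_2$ if necessary, every member of $\F_{e_1}$ meets every member of $\E$ in an edge of $K^2$ other than $e_1$.

If $u\ge1$, then $y'>W_{\theta+1}(u-1)\ge(\theta+u)!/3$, and $n-\theta-u=m-u+t-1$. So Lemma \ref{kernel}, applied to $\E$ with no prescribed edges, gives a kernel $X'$ with at most $m-u+\eps m+o(m)$ edges in $K^2$. If $u=0$, any member of $\E$ serves as $X'$. All but $o((m-1)!)$ members of $\F_{e_1}$ meet $X'\setminus\{e_1\}$, so
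\[
|\F_{e_1}|\le\big(1-e^{-1+u/m}+\eps+o(1)\big)(m-1)!.
\]
Every member of $\F_{e_2}$ meets $\tau_0\setminus\{e_2\}$, so $|\F_{e_2}|\le0.64(m-1)!$ by Lemma \ref{prob}(ii). Only $o((m-1)!)$ members of $\F$ avoid both $e_1$ and $e_2$. The sum of these three bounds contradicts \eqref{last}.
\end{proof}

To finish the proof, let $B\subseteq I$ have size $t-1$, and delete its rows and columns. Then $\F$ and $\G_B$ become cross-intersecting families on $n-t+1\ge400$ points. There are $\theta$ points outside $K$, and they are fixed by all members of $\F$ and moved by all members of $\G_B$. By Theorem \ref{rel} and the minimality of $x$,
\[
|\G_B|\le w_\theta(2^m-x).
\]
Together with Lemma \ref{twocover}, this gives $|\G|\le N_t(x)$, contrary to \eqref{contra}.\hfill$\square$

\subsection{The linear range}

\noindent{\bf Proof of Theorem \ref{linear}.} Put $k=n-t$. We may assume $|\G|>k!$, as otherwise $x=2^k$ works. By Theorem \ref{WL}(iii), there is a partial permutation $X$ of size $t$ such that one of the two families, say $\mathcal A$, has
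\[
|\mathcal A[X]|\ge\frac{k!}3-\frac{k!}{399}\ge0.33\,k!.
\]
Let $\mathcal B$ be the other family. By Lemma \ref{prob}(ii), every member of $\mathcal B$ has at least $t-1$ edges in $X$.

Fix $e\in X$, and consider the members of $\mathcal B$ that meet $X$ exactly in $X\setminus\{e\}$. Delete the rows and columns of $X\setminus\{e\}$ and apply Theorem \ref{rel} on the remaining $k+1\ge400$ points. The number of such members is at most
\begin{equation}\label{class}
w_1(2^k-x),\qquad\text{where $x$ is least with }w(x)\ge|\mathcal A[X]|.
\end{equation}
Since $w(2^k-2^{k-3})\le3(k-1)!<0.33\,k!$, this number is at most $W_1(k-3)\le(k-2)!$. Thus at most $t(k-2)!$ members of $\mathcal B$ fail to contain $X$, and $|\mathcal B[X]|\ge0.33\,k!$. So everything said so far holds for both choices of $\mathcal A$.

If some member of $\F$ does not contain $X$, then Lemma \ref{prob}(ii) gives
\[
|\G|\le0.64\,k!+t(k-2)!<k!,
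\]
a contradiction. Hence $\F=\F[X]$. Take $\mathcal A=\F$ in \eqref{class}. Then $2^{k-1}<x\le2^k$, and
\[
|\G|\le k!+t\,w_1(2^k-x)=N_t(x).
\]
\hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{fail}.} Put $s=n-t-1$. Let $\F$ consist of the permutations fixing $[t+1]$ pointwise, together with the transpositions $(v\ n)$ for $v\in[t+1]$. Let $\G$ consist of the permutations fixing $[t+1]$ pointwise, together with those that fix exactly $t$ points of $[t+1]$ and at least one point of $\{t+2,\dots,n-1\}$. These families are cross $t$-intersecting, and
\[
|\F|=s!+t+1,\qquad|\G|=T(t+1)-(t+1)W_s(1)\ge|\F|.
\]

Let $u$ be largest with $W_1(u-1)\le t$. Then $u=(1+o(1))\log t/\log\log t$ as $t\to\infty$. Any $x$ with $w(x)\ge|\F|$ exceeds $2^s+2^{u-1}$, so
\[
N_t(x)\le T(t+1)-t\,W_{s-u+2}(u-1).
\]
Now $W_{s-u+2}(u-1)\ge d_{s+1}+(u-1)d_s$, while $W_s(1)=d_{s+1}+d_s\le(s+3)d_s$. Therefore
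\[
|\G|-N_t(x)\ge\big(t(u-2)-s-3\big)d_s .
\]
This is positive when $n\le ct\log t/\log\log t$ with $c=1/2$ and $t$ is large.\hfill$\square$

\end{document}
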